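\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tw}{Tw}

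\begin{document}

\title{Lie algebra cohomology of non-analytic $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F80, 11S25, 22E35}
\keywords{Lubin--Tate $(\varphi,\Gamma)$-modules, analytic cohomology, overconvergent representations}

\begin{abstract}
We express the $\QQ_p$-Lie algebra cohomology of an arbitrary Lubin--Tate $(\varphi,\Gamma)$-module over the Robba ring in terms of $L$-analytic modules, removing the analyticity hypothesis from a theorem of Steingart. The decomposition acquires a finite-dimensional correction term, which is given by a residue and can be non-zero for \'etale modules. We deduce a dimension formula and Poincar\'e duality for continuous cohomology. The main tool is a proof of the analytic Euler--Poincar\'e formula which uses no Galois cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Fix an extension $L/\QQ_p$ of finite degree $d$, with uniformiser $\pi$ and residue field of order $q$, and a Lubin--Tate group for $\pi$. Let $\chi\colon\Gamma\cong o_L^\times$ be the Galois group of its torsion tower. Let $K\subset\CC_p$ be any complete field containing $L$, and let $\cR$ be the Robba ring over $K$. For $K=L$, \'etale $(\varphi,\Gamma)$-modules over $\cR$ correspond to overconvergent representations of $G_L$ (cf.\ \cite{FX}), and Berger \cite{Be16} showed that all $L$-analytic representations are among these. On the side of modules, analyticity is read off from the decomposition
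\[
\fg_0:=K\otimes_{\QQ_p}\operatorname{Lie}(\Gamma)=K\otimes_{\QQ_p}L=\fg\oplus\fh ,
\]
where $\fh$ is the kernel of the multiplication map to $K$ and $\fg=K\nabla$ is spanned by the complementary idempotent. A $(\varphi,\Gamma)$-module $M$ is ($L$-)analytic if and only if $\fh$ kills it.

Let $f$ be a $K$-linear operator on $M$ commuting with $\fg_0$, the main examples being $\varphi$ and its left inverse $\Psi$. For $\fa\in\{\fg,\fg_0\}$ put
\[
C_{f,\fa}(M):=\operatorname{cone}\bigl(\wedge^\bullet\fa^*\otimes M\xrightarrow{f-1}\wedge^\bullet\fa^*\otimes M\bigr)[-1]
\]
and write $H^n_{f,\fa}(M)$ for its cohomology. Extending work of Fourquaux and Xie \cite{FX} in degrees $0$ and $1$, Steingart \cite[Theorem 1.1]{St23} proved that
\begin{equation}\label{eq:old}
C_{f,\fg_0}(M)\simeq\bigoplus_{j=0}^{d-1}C_{f,\fg}(M)[-j]^{\binom{d-1}{j}}
\end{equation}
when $M$ is analytic and $K$ contains a Galois closure of $L$.

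We treat all modules $M$. Let $\cH^j=\cH^j(M)$ be the cohomology of the Chevalley--Eilenberg complex $(\wedge^\bullet\fh^*\otimes M,\partial)$. We will see that $\cH^j$ is a quotient of two analytic $(\varphi,\Gamma)$-modules, possibly with torsion. Let $\beta_j$ be its rank over $\cR$. If a cocycle $x$ represents an element of $(\cH^j)^{f=1,\nabla=0}$, write $(f-1)x=\partial a$ and $\nabla x=\partial b$. We obtain a map
\begin{equation}\label{eq:theta}
\theta^j_f\colon H^0_{f,\fg}(\cH^j)\to H^2_{f,\fg}(\cH^{j-1}),\qquad [x]\mapsto[\nabla a-(f-1)b],
\end{equation}
whose image we call $W^j_f$. Finally let $\Omega$ be the rank one module with a generator on which $\varphi$ acts by $\pi/q$ and $\Gamma$ by $\chi$, and let $C^\infty(\Gamma,K)$ be the space of locally constant functions. Our main result is the following.

\begin{thm}\label{thm:main}
Let $M$ be any $(\varphi,\Gamma)$-module over $\cR$.
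\begin{enumerate}[(i)]
\item For every $f$ as above,
\[
C_{f,\fg_0}(M)\oplus\bigoplus_{j=1}^{d-1}\bigl(W_f^j[-j]\oplus W_f^j[-j-1]\bigr)\simeq\bigoplus_{j=0}^{d-1}C_{f,\fg}(\cH^j)[-j].
\]
\item Let $f=\varphi$. The residue identifies the target of $\theta_\varphi^j$ with the finite-dimensional space $\Hom_{\varphi,\nabla}(\cH^{j-1},\Omega)^*$. The cohomology groups of the two sides of (i) are isomorphic smooth admissible representations of $\Gamma$. Setting $E^j:=(\cH^j)^{\varphi=1,\nabla=0}\oplus\coker\theta^j_\varphi$, we have for every $n$ an isomorphism of representations
\[
H^n_{\varphi,\fg_0}(M)\cong C^\infty(\Gamma,K)^{\beta_{n-1}}\oplus E^n\oplus E^{n-1}.
\]
\item $H^n_{\Psi,\fg_0}(M)$ is the product of the isotypic components of $H^n_{\varphi,\fg_0}(M)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
For every $M$ and every open subgroup $U\subset\Gamma$, the continuous cohomology of $\varphi^{\mathbb N}\times U$ is finite-dimensional, and
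\[
\dim H^n_{cts}(U,M)=[\Gamma:U]\,\beta_{n-1}+\dim (E^n)^U+\dim (E^{n-1})^U .
\]
Its Euler characteristic is zero if $d>1$. If $M$ has no non-zero analytic submodule, all these groups vanish. Otherwise $H^n_{cts}(U,M)\neq0$ for every $1\le n\le d$.
\end{cor}

For analytic $M$ we have $\partial=0$, so $\cH^j=M^{\binom{d-1}{j}}$ and $W_f^j=0$, and we recover \eqref{eq:old}. Schneider and Venjakob \cite[Question 5.2.12]{SV} asked whether $H^n_{cts}(U,M)$, for \'etale $M$, is finite-dimensional and zero for $n>2$. Analytic counterexamples to the vanishing were given in \cite{St23}. Corollary \ref{cor:main} and Remark \ref{rem:SV} decide both questions for every $M$.

The passage to analytic modules uses a twist of the $\Gamma$-action, an idea which goes back to Berger \cite[Corollary 4.3]{Be13} and Berger--Fourquaux \cite{BF}. Part (i) of Theorem \ref{thm:main} is formal. The substance lies in (ii), which requires the following formula.

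\begin{thm}\label{thm:EP}
For every analytic $(\varphi,\Gamma)$-module $N$ over $\cR$ the groups $H^i_{an}(N)$ are finite-dimensional, and $\sum_i(-1)^i\dim H^i_{an}(N)=-\rk N$.
\end{thm}

Finiteness for large $K$ was proved in \cite{St24}. For coefficient fields finite over $\QQ_p$ the formula is due to Steingart \cite[Theorem 1]{St25}, who derives it from the Galois cohomology of $B$-pairs. Schneider and Steingart \cite{SS} transfer it to the base changes of such modules to $\CC_p$, and ask whether there is an intrinsic proof. We give one, valid for all modules over all $K$, by computing a Fredholm index.

We also determine the multiplicative structure. Put $\check M:=\Hom_\cR(M,\Omega)$.

\begin{thm}\label{thm:cup}
\begin{enumerate}[(i)]
\item For analytic $M$ the cup product is an isomorphism $H^*_{an}(M)\otimes\wedge^*\fh^*\cong H^*_{cts}(M)$.
\item For every $M$ and every $n$ the cup product is a perfect pairing
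\[
H^n_{cts}(M)\times H^{d+1-n}_{cts}(\check M)\to H^{d+1}_{cts}(\Omega)\cong K .
\]
\end{enumerate}
\end{thm}

Part (i) was shown in \cite[Theorem 1.3]{St23} in degree two, assuming $H^0_{an}(M)=H^2_{an}(M)=0$ and $\dim H^1_{an}(M)=1$. Duality for analytic cohomology is treated in \cite{MSVW,St25}, and the residue pairing on generalised Herr complexes in \cite[Section 5.2]{SV}. As an application we show that, for $d\geq3$, every non-trivial representation $V$ of $G_L$ admits an extension $0\to V\to V'\to L\to0$ which is not overconvergent.

One would like to omit the spaces $W^j_f$ from Theorem \ref{thm:main}. The last section shows that this is impossible, and that no formula involving only the $\cH^j$ exists.

\begin{thm}\label{thm:example}
Let $K=L\neq\QQ_p$. There is an \'etale $(\varphi,\Gamma)$-module of rank $4$ with $(W_\varphi^j)^\Gamma\neq0$ for all $1\le j\le d-1$. There are \'etale modules $M,M'$ of rank $8$ with $\cH^j(M)\cong\cH^j(M')$ for all $j$ and
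\[
\dim H^n_{cts}(M')-\dim H^n_{cts}(M)=2\binom{d-1}{n-1}\qquad(1\le n\le d).
\]
\end{thm}

\section{Preliminaries on Lubin--Tate modules and their cohomology}

\subsection{$(\varphi,\Gamma)$-modules}
For an interval $I$ let $\cR^I$ be the ring of analytic functions over $K$ on the annulus $|T|\in I$, so that $\cR=\bigcup_r\cR^{[r,1)}$. Radii lie in $p^\QQ$ and are so close to $1$ that $[\pi]$ makes the annulus $I^{1/q}$ a finite \'etale covering of the annulus $I$. The operators $\varphi$ and $\gamma\in\Gamma$ are $K$-linear and substitute $[\pi](T)$ and $[\chi(\gamma)](T)$ for $T$. We put $t:=\log_{LT}(T)$.

A \emph{$(\varphi,\Gamma)$-module} $M$ is the base change to $\cR$ of a finite projective $\cR^{[r,1)}$-module $M^{[r,1)}$ with a continuous semilinear action of $\Gamma$ and an equivariant isomorphism $\varphi^*M^{[r,1)}\cong M^{[r^{1/q},1)}$. Here $M^I$ denotes the base change to $\cR^I$. This includes the free modules considered in \cite{St23}. For closed $I$ the ring $\cR^I$ is a principal ideal domain and $M^I$ is a Banach space. The rings $\cR^{[r,1)}$ and $\cR$ are Pr\"ufer domains (cf.\ \cite[Section 1.1]{BSX}), so kernels and images of morphisms of $(\varphi,\Gamma)$-modules are again $(\varphi,\Gamma)$-modules.

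We regard the restriction maps as inclusions. If $I\cap I'\ne\emptyset$, the sequence
\begin{equation}\label{eq:MV}
0\to M^{I\cup I'}\to M^I\oplus M^{I'}\to M^{I\cap I'}\to0
\end{equation}
is exact. Moreover $M^{[r,1)}=R\varprojlim_sM^{[r,s]}$, because the transition maps have dense image. The normalised trace gives a left inverse $\Psi$ of $\varphi$, and $M^{I^{1/q}}=\varphi(M^I)\oplus(M^{I^{1/q}})^{\Psi=0}$.

Write $\Gamma=\mu\times\prod_{i=1}^d\gamma_i^{\ZZ_p}$ with $\mu$ finite. The algebra $D_0$ of $K$-valued $\QQ_p$-analytic distributions on $\Gamma$ consists of the power series in the $\gamma_i-1$ over $K[\mu]$ which converge on the open unit polydisc. It contains $\fg_0$, with basis $\log\gamma_1,\dots,\log\gamma_d$. For closed $I$ the operator norm of $\gamma-1$ on $M^I$ tends to $0$ as $\gamma\to1$, as one sees on $\cR^I$ and on a basis. Hence $D_0$ acts on all $M^I$ and on $M$, commuting with $\varphi$ and $\Psi$.

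On $\cR$ the algebra $\fh$ acts by zero and $\nabla$ by $t\,d/dt$. Since the field of constants of $\operatorname{Frac}\cR$ is $K$, we have
\begin{equation}\label{eq:const}
\dim_K M^{\nabla=0}\le\rk M .
\end{equation}

We realise $\Omega$ as $\cR\,dt=\cR\,dT$, with $\Gamma$ acting by pullback and $\varphi$ by $q^{-1}$ times pullback. The residue $\res\colon\Omega\to K$ is invariant under $\varphi$ and $\Gamma$. Indeed $\Omega=d\cR\oplus K\,dT/T$, and $[\pi](T)$ has $q$ zeros in the open unit disc. The map $\lambda\mapsto\res\circ\lambda$ identifies $\check M$ with the space of linear forms on $M$ which are continuous on every $M^{[r,1)}$. For $\cR$ this is read off from Laurent expansions, and it passes to finite projective modules. A subscript on $\Hom$ or $\End$ lists the operators with which an $\cR$-linear map has to commute.

\subsection{Cohomology}
For a complex $X$ with commuting endomorphisms $w_1,\dots,w_k$ let $\Kos(w_1,\dots,w_k;X)$ be the cohomological Koszul complex. If $X$ is a complex of $D_0$-modules, then $H^*(\fa,X)$ is the Koszul cohomology for a basis of $\fa$. We let $H^*(\Gamma,X)$ be the cohomology of
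\[
C(\Gamma,X):=\Kos(\gamma_1-1,\dots,\gamma_d-1;X^\mu),
\]
and similarly for an open subgroup $U$. By Lazard's theorem (cf.\ \cite[Section 2.2]{St23}) continuous cohomology is given by
\[
H^n_{cts}(U,M)=H^n\bigl(U,[M\xrightarrow{\varphi-1}M]\bigr).
\]
Two-term complexes are placed in degrees $0$ and $1$, and we omit $U$ when $U=\Gamma$. If $\fh$ kills $N$ we set $H^i_{an}(N):=H^i_{\varphi,\fg}(N)^\Gamma$. This is the usual analytic cohomology \cite[Section 5.1]{St23}.

Smooth representations of $\Gamma$ over $K$ are semisimple. If $\rho$ is an irreducible one, then
\begin{equation}\label{eq:twist}
\Hom_{K[\Gamma]}(\rho,H^n_{\varphi,\fa}(M))=H^n_{\varphi,\fa}(M\otimes_K\rho^*)^\Gamma ,
\end{equation}
so isotypic components can be studied through the invariants of twists.

\section{Preliminary results on Koszul complexes and annuli}

\begin{lem}\label{lem:split}
Let $z,u$ generate the unit ideal of a commutative ring $A$. For every complex $X$ of $A$-modules there is a natural homotopy equivalence
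\[
\Kos(z;X)\oplus\Kos(u;X)\to\Kos(zu;X).
\]
\end{lem}
\begin{proof}
By tensoring it suffices to treat $X=A$. Send $(a,b)$ to $a+b$ in degree $0$ and to $ua+zb$ in degree $1$. This is a surjective map of bounded complexes of free modules. Its kernel $[A(1,-1)\to A(z,-u)]$ is acyclic.
\end{proof}

\begin{cor}\label{cor:inv}
For a complex $X$ of $D_0$-modules and an open subgroup $U\subset\Gamma$ we have naturally $H^n(U,X)\cong H^n(\fg_0,X)^U$. If $\fh$ kills $X$, then
\begin{equation}\label{eq:binom}
H^*(\Gamma,X)\cong H^*(\fg,X)^\Gamma\otimes\wedge^*\fh^* .
\end{equation}
\end{cor}
\begin{proof}
We use the notation of the case $U=\Gamma$. Write $\log\gamma_i=(\gamma_i-1)u_i$, so that $u_i\equiv1$ modulo $\gamma_i-1$. Lemma \ref{lem:split} splits $H^n(\fg_0,X)$ into $2^d$ Koszul cohomology groups. On a summand involving some $u_i$ the operator $\gamma_i-1$ is bijective. On the remaining summand $\prod\gamma_i^{\ZZ_p}$ acts trivially, and its $\mu$-invariants are $H^n(\Gamma,X)$. If $\fh$ kills $X$, the differentials in the directions of $\fh$ vanish, which gives \eqref{eq:binom} exactly as in \cite{St23}.
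\end{proof}

We next pass to complexes of Banach spaces, following the method of \cite{KL,St24}. Suppose $M$ is defined over $[r,1)$ and fix $r_0>r$. Put $r_n:=r_0^{1/q^n}$, $I_n:=[r_n,r_{n+1}]$ and $J_n:=[r_n,r_n]$.

\begin{defn}
For $1\le m\le n$ let
\begin{gather*}
\tilde X_n:=[M^{[r_n,1)}\xrightarrow{\varphi-1}M^{[r_{n+1},1)}],\qquad
X_n:=[M^{I_n}\xrightarrow{\varphi-1}M^{J_{n+1}}],\\
Y_{m,n}:=[M^{[r_m,r_{n+1}]}\xrightarrow{1-\Psi}M^{[r_m,r_n]}].
\end{gather*}
The pair $(1,\Psi)$ defines morphisms $\tilde X_m\to Y_{m,n}$ and $X_n\to Y_{n,n}$.
\end{defn}

\begin{lem}\label{lem:annuli}
\begin{enumerate}[(i)]
\item The restriction $\tilde X_n\to X_n$ is a quasi-isomorphism, and the inclusion $\tilde X_n\to\tilde X_{n+1}$ is homotopic to $\varphi$. Hence $H^i_{\varphi,\fa}(M)=\varinjlim_{n,\varphi}H^i(\fa,X_n)$, and likewise for $H^i_{cts}(M)$.
\item For $m<n$ the restriction $Y_{m,n}\to Y_{m+1,n}$ is a quasi-isomorphism, and $[M\xrightarrow{1-\Psi}M]\simeq R\varprojlim_nY_{1,n}$.
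\item Each of $H^i(\fg_0,X_n)$ and $H^i(\fg_0,Y_{m,n})$ is fixed by an open subgroup of $\Gamma$, and $H^i_{\varphi,\fg_0}(M)$ is smooth. If $N_1\subset N_0$ are analytic $(\varphi,\Gamma)$-modules, then $H^i_{\varphi,\fg}(N_0/N_1)$ is smooth.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $s\ge r_{n+1}$ put $X(s):=[M^{[r_n,s]}\xrightarrow{\varphi-1}M^{[r_{n+1},s]}]$. On the quotient $X(s)/X(s^{1/q})$ the map $\varphi$ induces zero. The differential of this quotient is therefore minus the restriction, which is bijective by \eqref{eq:MV}. So $\tilde X_n$ is the derived limit of a tower of quasi-isomorphisms ending in $X_n$. The required homotopy is the identity of $M^{[r_{n+1},1)}$.

(ii) On $Y_{m+1,n}/Y_{m,n}$ the map $\Psi$ induces zero, and \eqref{eq:MV} again shows that the quotient is acyclic. Take the derived limit over $n$ and then the union over $m$.

(iii) For $\gamma$ close to $1$ we have $\gamma-1=v\log\gamma$ on both terms of the complex, where $v=\sum_{k\ge0}(\log\gamma)^k/(k+1)!$ converges to an endomorphism of the complex. The element $\log\gamma\in\fg_0$ acts by zero on Koszul cohomology. Smoothness now follows from (i). For the last claim apply the same argument to the cone of $X_n(N_1)\to X_n(N_0)$, on which $\log\gamma$ is a multiple of $\nabla$.
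\end{proof}

\section{Herr complexes and Fredholm indices}

In this section we prove Theorem \ref{thm:EP} and compute the $\fg$-cohomology of analytic modules. We often extend scalars to $\CC_p$. As a $K$-Banach space $\CC_p$ is of countable type. Hence $K$ is a topological direct summand of it, and $-\hat\otimes_K\CC_p$ preserves short exact sequences of Banach spaces (cf.\ \cite[Section 2.3]{PGS}).

\subsection{The kernel of $\Psi$}
Suppose first that $K=\CC_p$, and write $D(G)$ for the algebra of $L$-analytic distributions on $G$. By \cite[Theorem 2.3 and Corollary 3.7]{ST} there is a period $\omega\in\CC_p$ such that integration of
\[
a\mapsto\eta(a):=\exp(a\omega t)\in o_{\CC_p}[[T]]^\times
\]
identifies $D(o_L)$ with the ring of functions on the open unit disc. The points of the disc correspond to the $L$-analytic characters of $o_L$, and the $\pi^n$-torsion points to the characters of $o_L/\pi^n$. Let $Z\in D(o_L)$ correspond to $T$. It generates the augmentation ideal.

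For large $n$ the map $\sigma_n(a):=\chi^{-1}(\exp(\pi^na))$ is an isomorphism from $o_L$ onto $\Gamma_n:=\chi^{-1}(1+\pi^no_L)$. Let $Z_n\in D(\Gamma_n)$ be the image of $Z$.

Let $I$ be closed and put $I^{(n)}:=I^{1/q^n}$. The covering $[\pi^n]$ is Galois, and the units $\eta(a)$, for $a$ in a set of representatives of $o_L/\pi^n$, are eigenvectors for all the characters of its group. Therefore $M^{I^{(n)}}=\bigoplus_a\eta(a)\varphi^n(M^I)$. The kernel of $\Psi$ is the sum of the terms with $a\in o_L^\times$. Setting $\iota_n(x):=\eta(1)\varphi^n(x)$, we get
\begin{equation}\label{eq:ind}
(M^{I^{(n)}})^{\Psi=0}=\bigoplus_{g\in\Gamma/\Gamma_n}g\,\iota_n(M^I).
\end{equation}
From $\gamma\eta(1)=\eta(\chi(\gamma))$ and $\varphi\eta(a)=\eta(\pi a)$ we obtain $\sigma_n(a)\iota_n=\iota_n\rho_n(a)$, where
\[
\rho_n(a):=\eta(b_n(a))\,\sigma_n(a),\qquad b_n(a):=\pi^{-n}(\exp(\pi^na)-1).
\]
The comparison of $Z_n$ with $T$ in the next lemma is the mechanism behind the structure theorems for $M^{\Psi=0}$ in \cite{KPX,SV,St24}.

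\begin{lem}\label{lem:psi}
Let $I$ be a closed interval over which $M$ is defined.
\begin{enumerate}[(i)]
\item For any $K$ and any $M$ we have $H^*(\Gamma,(M^{I^{(n)}})^{\Psi=0})=0$ for $n\gg0$.
\item If $K=\CC_p$ and $M$ is analytic, then $\iota_n^{-1}Z_n\iota_n$ converges to $T$ in the operator norm on $M^I$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The complex in question is a direct summand of its scalar extension, so let $K=\CC_p$. Let $a_1,\dots,a_d$ be a $\ZZ_p$-basis of $o_L$. The only common zero of the functions $\eta(a_i)-1$ is $T=0$, so they generate the unit ideal of $\cR^I$. Their Koszul complex on $M^I$ thus has a bounded contracting homotopy $h$. Let $\delta_n$ be the Koszul differential for the operators $\rho_n(a_i)-1$. Since $\rho_n(a_i)\to\eta(a_i)$ in norm, $\delta_nh+h\delta_n$ tends to $1$. For large $n$ it is an automorphism of the complex which is homotopic to zero. By \eqref{eq:ind} the $\Gamma_n$-cohomology vanishes, and by Corollary \ref{cor:inv} so does the $\Gamma$-cohomology.

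(ii) Let $\mathcal A$ be the Banach algebra of bounded operators on $M^I$. For large $n$ we have $\rho_n(a)=\eta(a)F_n(a)$ with
\[
F_n(a)=\exp\bigl((b_n(a)-a)\omega t\bigr)\exp(\pi^na\nabla).
\]
As $b_n(a)-a\to0$ in the Tate algebra $L\langle a\rangle$, we have $F_n\to1$ in $\mathcal A\langle a\rangle$. The map $\mathcal A\langle a\rangle\to\mathcal A$, $F\mapsto\int\eta F\,dZ$, is bounded, since all the functions $\eta F$ are analytic on the cosets of one fixed open subgroup. It sends $F_n$ to $\iota_n^{-1}Z_n\iota_n$ and $1$ to $T$.
\end{proof}

\begin{cor}\label{cor:stable}
For any $K$ and $M$, and for $n\gg0$, the maps $H^i(\Gamma,X_n)\to H^i_{cts}(M)$ and $H^i(\Gamma,X_n)\to H^i(\Gamma,Y_{n,n})$ are bijective for all $i$.
\end{cor}
\begin{proof}
The map $\varphi\colon X_n\to X_{n+1}$ is injective, and the terms of its cokernel are $(M^{I_{n+1}})^{\Psi=0}$ and $(M^{J_{n+2}})^{\Psi=0}$. The map $X_n\to Y_{n,n}$ is surjective with kernel $(M^{J_{n+1}})^{\Psi=0}[-1]$. Apply Lemma \ref{lem:psi}(i) to $I_0$ and $J_0$.
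\end{proof}

\subsection{The index}
Let $K=\CC_p$ and $D:=D(\Gamma)$. For a character $\epsilon$ of finite order let $\Tw_\epsilon$ be the automorphism of a distribution algebra induced by $g\mapsto\epsilon(g)g$.

\begin{lem}\label{lem:z}
The augmentation ideal of $D$ has a generator $z$. The element $Z_n$ is a unit multiple of $\prod_\epsilon\Tw_\epsilon(z)$, where $\epsilon$ runs through the characters of $\Gamma/\Gamma_n$. For every complex $X$ of $D$-modules, $H^i(\fg,X)^\Gamma\cong H^i(\Kos(z;X))$.
\end{lem}
\begin{proof}
A multiple of $\log\chi$ gives an isomorphism of $L$-analytic groups $\Gamma\cong\mu\times\Lambda$, with $\Lambda$ open in $o_L$. The ring $D(\Lambda)$ is the subring of the domain $D(o_L)$ fixed by the twists by characters of $o_L/\Lambda$. The corresponding twists of $Z$ generate distinct maximal ideals, and an element of the augmentation ideal of $D(\Lambda)$ lies in all of them. It is thus divisible by their product $z_\Lambda\in D(\Lambda)$, and the quotient is again fixed by the twists. So we can take $z=e_\mu z_\Lambda+1-e_\mu$, where $e_\mu$ is the averaging idempotent of $\mu$.

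Both $Z_n$ and $\prod_\epsilon\Tw_\epsilon(z)$ generate the kernel of $D\to\CC_p[\Gamma/\Gamma_n]$. As $D$ is free over the domain $D(\Gamma_n)$, the element $Z_n$ is not a zero divisor. The second claim follows.

Write $\nabla=zu$. The square of the augmentation ideal kills the function $\log\chi$ and $\nabla$ does not, so $u\notin zD$ and Lemma \ref{lem:split} applies. The ideal $zD$ is generated by the elements $\gamma-1$, because $D$ is a quotient of $D_0$. Hence the invariants in $H^i(\fg,X)$ form the kernel of $z$, which is the summand $H^i(\Kos(z;X))$.
\end{proof}

All Banach spaces below are of countable type, so their closed subspaces are complemented \cite[Section 2.3]{PGS}. We call a bounded operator \emph{compact} if it is a limit of bounded operators of finite rank, and \emph{Fredholm} if its kernel and cokernel are finite-dimensional. We put $\ind=\dim\ker-\dim\coker$. As usual, an operator is Fredholm if and only if it is invertible modulo compact operators. The index is additive under composition. Being Fredholm, and the value of the index, are stable under compact and under sufficiently small perturbations.

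If $s<r<s'$, then $M^{[s,s']}\to M^{[r,r]}$ is compact, as one sees by truncating Laurent series. By the closed graph theorem, \emph{every bounded map into $M^{[r,r]}$ with image in $M^{[s,s']}$ is compact.}

\begin{defn}
A \emph{polarisation} of $M^{[r,r]}$ is a decomposition $P_+\oplus P_-$ into closed subspaces with $P_+\subset M^{[s,r]}$ and $P_-\subset M^{[r,s']}$ for some $s<r<s'$.
\end{defn}

A basis of $M^{[s,s']}$ gives a polarisation, by separating the non-negative from the negative powers of $T$. The projectors of any two polarisations differ by a compact operator. Indeed $p_+-p'_+=p'_--p_-$ has image in $M^{[s,r]}\cap M^{[r,s']}=M^{[s,s']}$ for suitable $s<r<s'$. The indices used in the next proof are modelled on Robba's generalised index of a differential operator \cite{Ro}.

\begin{thm}\label{thm:index}
Let $K=\CC_p$ and let $M$ be analytic. For $n\gg0$ the groups $H^i(\fg,X_{n-1})^\Gamma$ are finite-dimensional, with Euler characteristic $-\rk M$.
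\end{thm}
\begin{proof}
Fix a polarisation $M^{J_0}=M^{J_0}_+\oplus M^{J_0}_-$ coming from a basis. The operator $p_-T$ on $M^{J_0}_-$ is surjective with kernel of dimension $\rk M$. By Lemma \ref{lem:psi}(ii), for all large $n$ the operator $p_-\iota_n^{-1}Z_n\iota_n$ on $M_-^{J_0}$ is Fredholm of index $\rk M$. Fix such an $n$. Write $I=I_{n-1}$, $J'=J_{n-1}$, $J=J_n$ and $B=(M^J)^{\Psi=0}$. Choose representatives $g$ of $\Gamma/\Gamma_n$. By \eqref{eq:ind} we have $B=B_+\oplus B_-$ with
\[
B_\pm:=\bigoplus_g g\,\iota_n(M^{J_0}_\pm).
\]

\emph{Step 1: the cokernel of $\varphi-1$.} Choose a basis of $M$ over a closed interval containing $I$ in its interior. It gives polarisations $M^J_\pm$ and $M^{J'}_\pm$, and $M^I=M^{J'}_-\oplus M^J_+$. A second polarisation of $M^J=\varphi(M^{J'})\oplus B$ is given by
\[
P_\pm:=\varphi(M^{J'}_\pm)\oplus B_\pm .
\]
Since the projectors of the two polarisations agree modulo compact operators, the projection $\kappa\colon M^J_+\to P_+$ is Fredholm and differs from the inclusion $M^J_+\to M^J$ by a compact operator. Consider
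\[
\Theta\colon M^{J'}_-\oplus M^J_+\oplus B_-\to M^J,\qquad(x,y,b)\mapsto(\varphi-1)(x+y)+b .
\]
The restriction $M^{J'}_-\to M^J$ and the map $\varphi\colon M^J_+\to M^J$ are compact, because their images are defined over intervals containing $r_n$ in their interior. Modulo compact operators, $\Theta$ is therefore the direct sum of $-\kappa$ and of the isomorphism $(x,b)\mapsto\varphi(x)+b$ onto $P_-$. So $\Theta$ is Fredholm.

It follows that $\varphi-1\colon M^I\to M^J$ has finite-dimensional kernel and closed image. Let $j\colon M^J\to Q$ be its cokernel, a Banach space on which $D$ acts. The restriction $j_-$ of $j$ to $B_-$ is Fredholm: its cokernel is that of $\Theta$, and its kernel is a quotient of $\ker\Theta$. The restriction of $j$ to $B_+$ is compact. Indeed, let $y$ be the component of $b\in B_+$ in $M^J_+$. Then $j(b)=j(b-y)+j(\varphi y)$, and both $b\mapsto b-y$ and $b\mapsto\varphi y$ are compact.

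\emph{Step 2: the index of $Z_n$.} For $w\in D$ let $\tau(w)$ be the operator on $B_-$ obtained by applying $w$ and projecting along $B_+$. By Step 1, $wj_--j_-\tau(w)$ is compact. Hence $w$ is Fredholm on $Q$ if and only if $\tau(w)$ is Fredholm, and the indices agree. As $Z_n$ commutes with the elements $g$, the operator $\tau(Z_n)$ is isomorphic to the direct sum of $[\Gamma:\Gamma_n]$ copies of $p_-\iota_n^{-1}Z_n\iota_n$. Thus $Z_n$ is Fredholm on $Q$, of index $[\Gamma:\Gamma_n]\rk M$.

\emph{Step 3: the index of $z$.} The commuting factors $\Tw_\epsilon(z)$ of $Z_n$ are then Fredholm on $Q$, and their indices add up to $[\Gamma:\Gamma_n]\rk M$. Let $\Delta_\epsilon$ be the automorphism of $B$ which multiplies $g\,\iota_n(M^{J_0})$ by $\epsilon(g)$. It preserves $B_\pm$ and satisfies $\Delta_\epsilon\gamma\Delta_\epsilon^{-1}=\epsilon(\gamma)\gamma$ for $\gamma\in\Gamma$. Consequently $\tau(\Tw_\epsilon(z))=\Delta_\epsilon\tau(z)\Delta_\epsilon^{-1}$. All the indices are equal, so $z$ has index $\rk M$ on $Q$.

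Finally, $\Kos(z;X_{n-1})$ is an extension of $\Kos(z;Q)[-1]$ by $\Kos(z;H^0(X_{n-1}))$ in the derived category. The first complex has Euler characteristic $-\rk M$. The second has Euler characteristic $0$, since $H^0(X_{n-1})$ is finite-dimensional. We conclude by Lemma \ref{lem:z}.
\end{proof}

From now on $K$ is again arbitrary.

\begin{proof}[Proof of Theorem \ref{thm:EP}]
Form $X_n$ for $N$ and let $C:=C(\Gamma,X_n)$ with $n$ large. By Theorem \ref{thm:index} and \eqref{eq:binom}, $C\hat\otimes_K\CC_p$ has finite-dimensional cohomology. By the open mapping theorem its differentials have closed image, and the same holds for its direct summand $C$. Hence $H^i(C)\hat\otimes_K\CC_p=H^i(C\hat\otimes_K\CC_p)$, so the two complexes have the same Poincar\'e polynomial. Dividing it by $(1+x)^{d-1}$ and using \eqref{eq:binom}, we see that $\dim H^i(\fg,X_n)^\Gamma$ is unchanged by the extension of scalars. By Corollary \ref{cor:stable} and \eqref{eq:binom} this dimension is $\dim H^i_{an}(N)$. Theorem \ref{thm:index} now gives the result.
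\end{proof}

\subsection{The three cohomology groups}

\begin{thm}\label{thm:an}
Let $N_1\subset N_0$ be analytic $(\varphi,\Gamma)$-modules and let $N=N_0/N_1$. The representations $H^i_{\varphi,\fg}(N)$ are smooth and admissible. The pairing $(x,\lambda)\mapsto\res\lambda(x)$ induces an isomorphism of finite-dimensional representations
\[
H^2_{\varphi,\fg}(N)\cong\Hom_{\varphi,\nabla}(N,\Omega)^* ,
\]
and
\[
H^1_{\varphi,\fg}(N)\cong C^\infty(\Gamma,K)^{\rk N}\oplus H^0_{\varphi,\fg}(N)\oplus H^2_{\varphi,\fg}(N).
\]
\end{thm}
\begin{proof}
Smoothness is Lemma \ref{lem:annuli}(iii). Let $\rho$ be smooth and irreducible. By the long exact sequence, \eqref{eq:twist} and Theorem \ref{thm:EP}, the spaces $\Hom_{K[\Gamma]}(\rho,H^i_{\varphi,\fg}(N))$ are finite-dimensional with Euler characteristic $-\rk N\cdot\dim\rho$. Since $\Hom_{K[\Gamma]}(\rho,C^\infty(\Gamma,K))$ has dimension $\dim\rho$, the description of $H^1$ follows from semisimplicity.

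The pairing is well defined by the invariance of the residue, and $\Hom_{\varphi,\nabla}(N,\Omega)$ is finite-dimensional by \eqref{eq:const}. Both sides of the asserted isomorphism are right exact in $N$, so we may assume $N_1=0$. Both sides are smooth, so after twisting it suffices to compare their $\Gamma$-coinvariants. Dually, we have to show that every linear form $\ell$ on $N$ which is invariant under $\varphi$ and $\Gamma$ equals $\res\circ\lambda$ for a unique $\lambda\in\Hom_{\varphi,\Gamma}(N,\Omega)$.

On $N^{[r_{n+1},1)}$ the form $\ell$ factors through $H^{d+1}(\Gamma,\tilde X_n)=H^{d+1}(\Gamma,X_n)$. For large $n$ this is a finite-dimensional Hausdorff quotient of $N^{J_{n+1}}$, by the preceding proof. So $\ell$ is continuous, and $\ell=\res\circ\lambda$ for a unique $\lambda\in\check N$, which is fixed by $\Gamma$. The injective map $\varphi$ is bijective on $\check N^\Gamma$, by \eqref{eq:const}. Write $\lambda=\varphi(\lambda')$. Then $\ell(x)=\ell(\varphi x)=\res\varphi(\lambda'(x))=\res\lambda'(x)$ for all $x$, whence $\lambda'=\lambda$.
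\end{proof}

\section{Applications to arbitrary modules}

\subsection{Cohomology}
Let $\log_\fh\colon\Gamma\to\fh$ be the composite of $\log\chi\colon\Gamma\to L\subset\fg_0$ with the projection to $\fh$.

\begin{defn}\label{def:twist}
Let $N$ be a $(\varphi,\Gamma)$-module and let $\nu\colon\fh\to\End_{\varphi,\Gamma}(N)$ be a linear map whose values are nilpotent and commute. We write $N(\nu)$ for the $\varphi$-module $N$ on which $\gamma$ acts by $\exp(\nu(\log_\fh\gamma))\gamma$.
\end{defn}

The derivative of $\log_\fh$ is the projection $\fg_0\to\fh$. So this twist leaves $\nabla$ unchanged and adds $\nu(h)$ to the action of $h\in\fh$.

\begin{lem}\label{lem:H}
Let $M$ be a $(\varphi,\Gamma)$-module. Each $\cH^j$ is a quotient of two analytic $(\varphi,\Gamma)$-modules, and $\cH^0=M^\fh$ is the largest analytic submodule of $M$. If $M^\fh=0$, then $\cH^j(M)=\cH^j(\check M)=0$ for all $j$. Otherwise $\beta_j\geq1$ for $0\le j\le d-1$.
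\end{lem}
\begin{proof}
Since $\fh$ kills $\cR$, the Leibniz rule shows that it acts through $\End_{\varphi,\Gamma}(M)$. This algebra is finite-dimensional by \eqref{eq:const}. Let $S$ be the commutative subalgebra generated by $\fh$. There is an idempotent $e\in\fh S$ such that $(1-e)\fh S$ is nilpotent. As $\fh$ acts by zero on its own cohomology, $H^*(\fh,eM)=0$.

On $M_0:=(1-e)M$ the action $\nu$ of $\fh$ is nilpotent, and $M_0(-\nu)$ is analytic. With the differential $\partial$ given by $\nu$, the complex $\wedge^\bullet\fh^*\otimes M_0(-\nu)$ is a complex of analytic $(\varphi,\Gamma)$-modules. Its cycles and boundaries are analytic $(\varphi,\Gamma)$-modules too. Its cohomology is $\cH^*$ with the original action of $\Gamma$, because $\nu$ induces zero on cohomology. This proves the first claim, and the description of $\cH^0$ is clear.

If $M^\fh=0$, then $M_0=0$, that is $1\in\fh S$. By transposition the same holds for $\check M$, and the vanishing follows. Otherwise put $F=\operatorname{Frac}\cR$. Then $F\otimes_\cR M_0$ is a non-zero module of finite length over the power series ring over $F$ on a basis of $\fh$. By the self-duality of the Koszul complex, $\beta_j$ is its $(d-1-j)$-th Betti number. These numbers are non-zero for $0\le j\le d-1$, since the projective dimension is $d-1$ by the Auslander--Buchsbaum formula.
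\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) We have $C_{f,\fg_0}(M)\cong\Kos(f-1,\nabla;\wedge^\bullet\fh^*\otimes M)$. This double complex gives a spectral sequence
\[
E_2^{i,j}=H^i_{f,\fg}(\cH^j)\Rightarrow H^{i+j}_{f,\fg_0}(M)
\]
supported in the columns $i=0,1,2$. Its only possible differentials are the maps $E_2^{0,j}\to E_2^{2,j-1}$, and up to sign they are given by \eqref{eq:theta}. So $H^n_{f,\fg_0}(M)$ has a natural filtration with graded pieces
\begin{equation}\label{eq:graded}
\coker\theta_f^{n-1},\qquad H^1_{f,\fg}(\cH^{n-1}),\qquad\ker\theta_f^n .
\end{equation}
Adding $W_f^{n-1}\oplus W_f^n$ to their sum gives $\bigoplus_jH^{n-j}_{f,\fg}(\cH^j)$. This proves (i), as a complex of vector spaces is determined by its cohomology.

(ii) For $f=\varphi$ the spectral sequence is $\Gamma$-equivariant. By Lemma \ref{lem:H} we can apply Theorem \ref{thm:an} to each $\cH^j$. It identifies the target of $\theta^j_\varphi$ and shows that the terms $E_2^{i,j}$ are smooth and admissible. The abutment is smooth by Lemma \ref{lem:annuli}(iii). Hence the filtration and the maps $\theta_\varphi^j$ split equivariantly. Moreover
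\[
H^0_{\varphi,\fg}(\cH^{n-1})\oplus\coker\theta_\varphi^{n-1}=E^{n-1},\qquad
H^2_{\varphi,\fg}(\cH^{n-1})\oplus\ker\theta_\varphi^n\cong E^n .
\]
Substituting the description of $H^1_{\varphi,\fg}(\cH^{n-1})$ from Theorem \ref{thm:an} into \eqref{eq:graded} gives the formula.

(iii) By Lemma \ref{lem:annuli}(iii) each term of the tower $(H^i(\fg_0,Y_{1,n}))_n$ has finitely many non-zero isotypic components. So the tower is the product of its isotypic subtowers. Fix $\rho$ and apply Corollaries \ref{cor:inv} and \ref{cor:stable} to $M\otimes\rho^*$. For $n\ge m\gg0$ the composite
\[
\tilde X_m\to\tilde X_n\to X_n\to Y_{n,n}
\]
is bijective on the $\rho$-isotypic parts of $\fg_0$-cohomology. It equals the composite $\tilde X_m\to Y_{m,n}\to Y_{n,n}$. By Lemma \ref{lem:annuli}(ii), the $\rho$-isotypic subtower is therefore eventually constant, with value the $\rho$-isotypic part of $H^i_{\varphi,\fg_0}(M)$. Both $\varprojlim$ and $\varprojlim^1$ commute with products, and the Milnor sequence for $R\varprojlim_nY_{1,n}$ gives the claim.
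\end{proof}

\subsection{Euler characteristics and vanishing}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Corollary \ref{cor:inv} the formula follows from Theorem \ref{thm:main}(ii) by taking $U$-invariants. In the Euler characteristic the terms $(E^j)^U$ cancel. What remains is
\[
-[\Gamma:U]\sum_j(-1)^j\beta_j=-[\Gamma:U]\rk M\sum_j(-1)^j\binom{d-1}{j},
\]
which is zero for $d>1$. The last two assertions follow from Lemma \ref{lem:H}.
\end{proof}

\begin{rem}\label{rem:SV}
For $d\geq3$ the groups $H^n_{cts}(U,M)$ vanish for all $n>2$ only if they vanish for all $n$, that is, if $M^\fh=0$. For $d=2$ they vanish for all $n>2$ if and only if $\Hom_{\varphi,U}(M,\Omega)=0$. Indeed $\cH^{d-1}\cong M/\fh M$, so that
\[
H^{d+1}_{cts}(U,M)\cong(E^d)^U\cong\Hom_{\varphi,U}(M,\Omega)^* .
\]
Comparison with Tate's Euler characteristic formula also shows that, for $d>1$, there is no non-zero overconvergent representation whose Galois cohomology is computed by the continuous cohomology of its module over $\cR$.
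\end{rem}

\subsection{Cup products}
Write a cochain of degree $n$ in $C_{\varphi,\fa}(M)$ as a pair $(x,y)$ of Lie algebra cochains of degrees $n$ and $n-1$. The cup product attached to a pairing of modules is given by
\[
(x,y)\cup(x',y')=(x\wedge x',\;y\wedge\varphi x'+(-1)^nx\wedge y').
\]
It is $\Gamma$-equivariant and compatible with connecting maps. By smoothness, the products and the long exact sequences pass to $H_{cts}$ and $H_{an}$. An element $w\in\wedge^j\fh^*$ defines the class of $(w,0)$ in $H^j_{cts}(\cR)$.

\begin{proof}[Proof of Theorem \ref{thm:cup}]
For analytic $M$ the cup product is an isomorphism of complexes $C_{\varphi,\fg}(M)\otimes\wedge^*\fh^*\to C_{\varphi,\fg_0}(M)$, where $\wedge^*\fh^*$ has zero differential. This gives (i). Together with Theorem \ref{thm:an} it gives $H^{d+1}_{cts}(\Omega)=H^2_{an}(\Omega)\otimes\wedge^{d-1}\fh^*\cong K$.

The isomorphism is multiplicative and the wedge pairing on $\wedge^*\fh^*$ is perfect. So for analytic $M$ it suffices in (ii) to show that
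\[
H^i_{an}(M)\times H^{2-i}_{an}(\check M)\to H^2_{an}(\Omega)=K
\]
is perfect. For $i=0,2$ this is Theorem \ref{thm:an}. Let $0\ne\xi\in H^1_{an}(M)\subset H^1_{cts}(M)$. A continuous cocycle for $\xi$ defines an extension $0\to M\to N\to\cR\to0$ whose connecting map sends $1$ to $\xi$. If $v\in N$ lifts $1$, the component of $\xi$ in $H^0_{an}(M)\otimes\fh^*$ is $h\mapsto hv$. It vanishes, so $N$ is analytic. Since $\xi\neq0$, the map $H^0_{an}(N)\to H^0_{an}(\cR)$ is zero, and so is its dual $H^2_{an}(\Omega)\to H^2_{an}(\check N)$. Hence the connecting map $H^1_{an}(\check M)\to H^2_{an}(\Omega)$, which is the cup product with $\pm\xi$, is surjective. Thus $H^1_{an}(M)$ injects into $H^1_{an}(\check M)^*$. Exchanging $M$ and $\check M$ shows that the dimensions agree.

For general $M$ we argue by induction on the rank. If $M^\fh=0$, both groups vanish by Lemma \ref{lem:H}. Otherwise $0\to M^\fh\to M\to\partial M\to0$ is an exact sequence of $(\varphi,\Gamma)$-modules, with $M^\fh$ analytic and $\rk\partial M<\rk M$. Its dual is exact, and the five lemma applies.
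\end{proof}

For characters, the next statement is closely related to results of Fourquaux--Xie \cite{FX} and to Porat's classification of two-dimensional overconvergent representations \cite[Section 5]{Po}.

\begin{cor}
Let $d\geq3$ and let $V$ be an $L$-linear representation of $G_L$. All extensions $0\to V\to V'\to L\to0$ are overconvergent if and only if $G_L$ acts trivially on $V$.
\end{cor}
\begin{proof}
Overconvergence passes to subquotients, so we may assume that $V$ is overconvergent, with \'etale module $M$ over $\cR$ for $K=L$. Then $H^1_{cts}(M)$ is the subspace of overconvergent classes in $H^1(G_L,V)$ (cf.\ \cite{FX} and \cite[Section 5.3]{St23}). Put $c(V):=\dim H^1_{cts}(M)-\dim H^0_{cts}(M)$. For an exact sequence $0\to V_1\to V\to V_2\to0$ with modules $M_1,M_2$, the difference $c(V_1)+c(V_2)-c(V)$ is the rank of the connecting map $H^1_{cts}(M_2)\to H^2_{cts}(M_1)$.

Let $V$ be irreducible, so that $\End_{\varphi,\Gamma}(M)$ is a division algebra. If $M$ is not analytic, then $M^\fh=0$ and $c(V)=0$. If $M$ is analytic and $V$ is non-trivial, then Theorems \ref{thm:cup}(i) and \ref{thm:an} and \eqref{eq:const} give
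\[
c(V)=\dim V+\dim H^2_{an}(M)\le2\dim V<d\dim V .
\]
Finally $\Omega^{\nabla=0}=0$, since $dt/t\notin\Omega$. So $H^2_{an}(\cR)=0$, $\dim H^1_{an}(\cR)=2$ and $c(L)=d$. As $\dim H^1(G_L,L)=d+1$, this also proves the ``if'' part.

Suppose that all classes are overconvergent. Tate's formula gives $c(V)\ge d\dim V$. By subadditivity, $c(V_0)=d\dim V_0$ for every subquotient $V_0$, so all constituents of $V$ are trivial. If $V$ were non-trivial, some $V_0$ would be a non-split extension of $L$ by $L$. Its class $\xi\in H^1_{cts}(\cR)$ would satisfy $\xi\cup H^1_{cts}(\cR)=0$. But $\dim\fh\geq2$, so by Theorem \ref{thm:cup}(i) there is $w\in\fh^*$ with $\xi\cup w\ne0$.
\end{proof}

\section{\'Etale modules with a non-zero correction term}

Let $K=L\ne\QQ_p$ and put $\Omega':=t^{d-1}\Omega$. On its generator $t^{d-1}dt$ the operator $\varphi$ acts by the unit $\pi^d/q$, so $\Omega'$ is \'etale. On $t^k\Omega/t^{k+1}\Omega$ the operator $\nabla$ acts by $k+1$. Hence it is bijective on $\Omega/\Omega'$, and $H^*_{an}(\Omega')=H^*_{an}(\Omega)$. By the preceding section,
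\[
H^1_{an}(\Omega')\times H^1_{an}(\cR)\to H^2_{an}(\Omega')=L
\]
is a perfect pairing of two-dimensional spaces. Choose dual bases $\alpha_1,\alpha_2$ and $\xi_1,\xi_2$, and let
\[
0\to\Omega'\to A_i\to\cR\to0,\qquad0\to\cR\to B_k\to\cR\to0
\]
be the analytic extensions with classes $\alpha_i$ and $\xi_k$. The composite $A_i\to\cR\to B_k$ defines an endomorphism $u$ of $N:=A_i\oplus B_k$ with $u^2=0$. Choose a basis of $\fh$, and let $\nu$ send its first vector to $u$ and the others to $0$. With the notation of Definition \ref{def:twist}, put $M_{ik}:=N(\nu)$. It has rank $4$. It is \'etale, since its $\varphi$-module is a successive extension of \'etale modules.

\begin{proof}[Proof of Theorem \ref{thm:example}]
As in the proof of Lemma \ref{lem:H}, the modules $\cH^j(M_{ik})$ and the maps $\theta^j_\varphi$ are computed by the complex of analytic modules
\[
\bigoplus_{j=0}^{d-2}[N\xrightarrow{u}N][-j]^{\binom{d-2}{j}},\qquad\text{where}\quad
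[N\xrightarrow{u}N]=B_k\oplus A_i[-1]\oplus[A_i\xrightarrow{u}B_k].
\]
The first two summands do not contribute to $\theta_\varphi$. The third has cohomology $\Omega'$ in degree $0$ and $\cR$ in degree $1$, and $H^0_{\varphi,\fg}(\cR)=L$. Lift $1\in\cR$ to $x\in B_k$. Then $((\varphi-1)x,\nabla x)$ is a cocycle with values in $\cR$ which represents $\xi_k$. Formula \eqref{eq:theta} lifts this cocycle to $A_i$ and takes its coboundary. The result is $\pm\alpha_i\cup\xi_k$. Thus, for $M_{ik}$, the space $W_\varphi^j$ is a trivial representation of dimension $\binom{d-2}{j-1}$ if $i=k$, and is zero if $i\neq k$. So $M_{11}$ proves the first assertion.

Now let $M:=M_{11}\oplus M_{22}$ and $M':=M_{12}\oplus M_{21}$. For both of them
\[
\cH^j\cong(B_1\oplus B_2\oplus\Omega'\oplus\Omega')^{\binom{d-2}{j}}\oplus(A_1\oplus A_2\oplus\cR\oplus\cR)^{\binom{d-2}{j-1}} .
\]
By Theorem \ref{thm:main}(ii),
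\[
\dim H^n_{cts}(M')-\dim H^n_{cts}(M)=2\binom{d-2}{n-1}+2\binom{d-2}{n-2}=2\binom{d-1}{n-1}.\qedhere
\]
\end{proof}

\begin{rem}
The correction term in Theorem \ref{thm:main}(i) is needed even if one forgets the action of $\Gamma$: for a suitable $f$, the complexes of vector spaces $C_{f,\fg_0}(M_{11})$ and $\bigoplus_jC_{f,\fg}(\cH^j)[-j]$ are not quasi-isomorphic.
\end{rem}
\begin{proof}
The element $e:=e_\mu\prod_i\log(\gamma_i)/(\gamma_i-1)$ of $D_0$ acts as a projector onto the $\Gamma$-invariants on every $D_0$-module killed by $\fg_0$. Define $f$ by $f-1=e(\varphi-1)+(1-e)$. On $H^*(\fg_0,M_{11})$ and on $H^*(\fg,\cH^j)$ the operator $f-1$ equals $\varphi-1$ on the invariants and $1$ on the kernel of $e$. The long exact sequences of the cones show that the two complexes have cohomology of dimensions $\dim H^n_{cts}(M_{11})$ and $\sum_j\dim H^{n-j}_{an}(\cH^j)$. These numbers are finite, and they differ for $1\le n\le d$.
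\end{proof}

\end{document}
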